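# Dark solitons and bubbles in saturable waveguide arrays with alternating couplings: stability and a sharp threshold for embedded modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite waveguide array with defocusing saturable nonlinearity and couplings that alternate between $C_1$ and $C_2$. The dark soliton centered on a $C_1$ bond exists and is unique whenever its background exists. If $C_1\le\sqrt2-1$, or if the background does not exceed the saturation intensity, its linearization has no nonzero embedded eigenvalue, and the sign of one number decides which type of instability can occur. The constant $\sqrt2-1$ is sharp: just above it there are stable dark solitons whose negative-energy mode is a bound state in the continuum. At the couplings of the LiNbO$_3$ array of Kanshu et al., we prove that the dark soliton is unstable at all but isolated propagation constants, whereas a bubble is spectrally stable on an explicit interval.

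## 1. Introduction

A lattice pins a dark soliton and turns its translation into a mode of negative energy, which may grow by exciting the background. Johansson and Kivshar [2] found this oscillatory instability numerically in the cubic discrete nonlinear Schrödinger (DNLS) equation, and showed that finite size can hide it. The saturable case was computed in [3].

Rigorous work on uniform lattices includes existence at all couplings [4] and stability criteria near the anti-continuum limit [5]. A perturbation theory covers continuum dark solitons in weak potentials [6]. Near the continuum limit of the cubic lattice, the instabilities are described by formal exponential asymptotics [7], and they are hard to resolve even in multiprecision arithmetic [8].

For alternating couplings, the stability results that we know of are numerical. Kanshu, Rüter, Kip, Cuevas and Kevrekidis [1] reported stable, oscillatorily unstable and exponentially unstable regimes, both for dark solitons and for bubbles. Dark solitons in nonlinear Su–Schrieffer–Heeger chains were recently computed in [9].

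Here we treat the model of [1] on the infinite lattice. The central question is whether a negative-energy mode inside the continuous spectrum must cause instability. We prove that it must when $C_1\le\sqrt2-1$, for every $C_2$ and every propagation constant, and that saturation produces exceptions immediately above this value. We then show that, at the experimental couplings, an interval of stability exists for bubbles but not for dark solitons.

Two tools come from earlier work. Collot, Germain and Pacherie [10] used the sign of decaying solutions to exclude embedded eigenvalues for bright continuum solitons. Pontryagin's theorem is applied as in [5, 11]. For dark lattice solitons the sign alone gives no contradiction, and the additional ingredient is the inequality of Lemma 4.

Section 2 recalls the experiment. Section 3 introduces the model and the preparatory lemmas, Section 4 contains the four stability theorems, and Section 5 lists what remains open.

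## 2. Experimental Motivation

The sample of [1] is a 20 mm long array of 250 channels in LiNbO$_3$. Its diffraction pattern gives
$$C_1=0.43,\qquad C_2=0.14$$
in mm$^{-1}$, which we call the *experimental couplings*. A dark notch was launched at the center of a strongly coupled pair of channels, with a phase jump (dark soliton) or without one (bubble). We study these two configurations. We report no new experiments or simulations, and the decimals in the proofs are rounded values of explicit formulas.

## 3. Theoretical Model and Analytical Considerations

### 3.1 Stationary states and linearization

In the scaled variables of [1], the field obeys
$$i\frac{dE_n}{dz}+c_nE_{n+1}+c_{n-1}E_{n-1}-f(|E_n|)E_n=0,\qquad f(x)=\frac{2x^2}{1+x^2},$$
where $c_n=C_1>0$ for even $n$ and $c_n=C_2>0$ for odd $n$. Set
$$(\Delta y)_n=c_n(y_{n+1}-y_n)-c_{n-1}(y_n-y_{n-1}),\qquad \mu=\beta+C_1+C_2 .$$
A state $E_n=e^{-i\beta z}\phi_n$ with real profile satisfies
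$$-\Delta\phi=h(\phi),\qquad h(x)=(\mu-f(x))x. \tag{1}$$
A constant background $\phi_\infty=\sqrt\sigma$, with $\sigma=\mu/(2-\mu)$, exists for $0<\mu<2$. We assume this range throughout and write
$$f_n=f(\phi_n),\qquad m_n=\mu-f_n,\qquad V_n=f_n(2-f_n),$$
$$V_\infty=\mu(2-\mu),\qquad V_-=\inf V_n,\qquad V_+=\sup V_n .$$
Then $h'(\phi_n)=m_n-V_n$. Since $h'=\mu-f(3-f)$, on $x>0$ the function $h$ first increases and then decreases, with its maximum at a point where $f<1$.

A sequence is *even* or *odd* if $y_{1-n}=\pm y_n$. In each parity sector we use $\langle x,y\rangle=\sum_{n\ge1}x_n\bar y_n$, with unit vectors $e_n$.

A *dark soliton* is an odd solution of (1) that is positive for $n\ge1$ and tends to $\phi_\infty$. A nonnegative solution cannot have a dip below $\phi_\infty$, as (1) shows at its minimum. A real bubble must therefore change sign inside its notch. By a *bubble* we mean the narrowest such even state:
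$$-\phi_2\le\phi_1<0<\phi_n<\phi_\infty\quad(n\ge2),\qquad \phi_n\to\phi_\infty .$$

The eigenfrequencies $\omega$ of the linearization satisfy
$$L_-L_+u=\Omega u,\qquad \Omega=\omega^2,\qquad L_-=-\Delta-m,\qquad L_+=L_-+V .$$
The operator $L_-L_+$ on $\ell^2$ is a compact perturbation of $-\Delta(-\Delta+V_\infty)$. Its essential spectrum is
$$\Sigma=\{\epsilon(\epsilon+V_\infty):\ \epsilon\in[0,2C_{\min}]\cup[2C_{\max},2C_1+2C_2]\},$$
where $C_{\min}$ and $C_{\max}$ are the smaller and larger coupling. The rest of its spectrum consists of isolated eigenvalues. The first band ends at
$$\Omega_1=2C_{\min}(2C_{\min}+V_\infty).$$
A state is (spectrally) *stable* if the spectrum lies in $[0,\infty)$. A negative $\Omega$ is an exponential instability, and a nonreal $\Omega$ is an oscillatory one. Note that $L_-L_+$ is symmetric for the form $[x,y]=\langle L_+x,y\rangle$.

Since $L_-\phi=0$, summation by parts gives
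$$\langle L_-y,y\rangle=\frac12\sum_{n\in\mathbb Z}c_n\phi_n\phi_{n+1}\left|\frac{y_{n+1}}{\phi_{n+1}}-\frac{y_n}{\phi_n}\right|^2 .$$
Only bonds where $\phi$ changes sign contribute negatively, and a slow cutoff of $y/\phi$ makes the other terms arbitrarily small. For a dark soliton, $L_-$ is therefore nonnegative in the odd sector and has exactly one negative direction in the even sector. For a bubble it has exactly one in each sector. As $V_->0$, neither sector contains a plane on which $[\cdot,\cdot]$ is nonpositive.

Whenever $L_+>0$ in a sector, $L_-L_+$ is similar there to $L_+^{1/2}L_-L_+^{1/2}$. Its spectrum is then real, with as many negative eigenvalues as $L_-$. In particular, the odd sector of a dark soliton is stable.

**Lemma 1.** *If a sector contains an eigenvector $u$ with $\Omega>0$ and $[u,u]<0$, that sector is stable.*

*Proof.* Let $u'$ be an eigenvector with $\Omega'\notin[0,\infty)$. Then $[u,u']=0$, so $[u',u']>0$. The identity $\Omega'[u',u']=\langle L_-L_+u',L_+u'\rangle$ shows that $\Omega'$ is real, hence negative. Now $L_+u$ and $L_+u'$ are two $L_-$-orthogonal negative directions of $L_-$, which is impossible. ∎

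### 3.2 The dark soliton profile

Let $\xi$ be the odd sequence with $\xi_{n+1}-\xi_n=\kappa/c_n$, where $\kappa>0$ and $\kappa^2(1/C_1+1/C_2)=\mu/2$. In terms of second divided differences,
$$\Delta F(\xi)_n=\tfrac\mu2\,F[\xi_{n-1},\xi_n,\xi_{n+1}]. \tag{2}$$

**Lemma 2.** *For all $C_1,C_2,\mu$ there is exactly one dark soliton. It is strictly increasing, converges exponentially, and depends analytically on the parameters. Moreover,*
$$c_n(\phi_{n+1}-\phi_n)=\sum_{j>n}h(\phi_j)\qquad(n\ge0), \tag{3}$$
$$m_1+m_2<2C_1,\qquad m_2<C_2,\qquad (2C_1+C_2-m_1)\phi_1=C_2\phi_2. \tag{4}$$
*If $\mu\le1$, then*
$$\phi_n^2/\sigma\ge\xi_n^2/(1+\xi_n^2)\qquad(n\ge2). \tag{5}$$

*Proof.* Put $A=\min(1,\phi_\infty)$ and $\underline m(y)=\mu(1-y^2)/(1+y^2)$. Then $\mu-f(Ay)\ge\underline m(y)$ on $[0,1]$. We construct an odd sequence $G$ with
$$-\Delta G_n\le\underline m(G_n)G_n\qquad(n\ge1). \tag{6}$$
For $n\ge2$ take $G_n=g(\xi_n)$, where $g(x)=x/\sqrt{1+x^2}$. Thus $\underline m(G_n)=\mu/(1+2\xi_n^2)$.

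*Sites $n\ge3$.* Write $T=\xi_n^2$, $\xi_{n-1}=p\xi_n$ and $\xi_{n+1}=q\xi_n$, so that $0\le p\le1\le q\le2$. For $x\ge0$,
$$g(x)\ge\frac{2x\sqrt{1+T}}{x^2+T+2},$$
with equality at $\xi_n$. Taking divided differences gives
$$-\frac{g[\xi_{n-1},\xi_n,\xi_{n+1}]}{g(\xi_n)}\le\frac{(1+p+q-pq)T+2(1+p+q)}{((1+p^2)T+2)((1+q^2)T+2)}\le\frac1{T+1/2}.$$
For the last step, use $1+p+q-pq\le1+q$ and compare the coefficients of $T^2$, $T$ and $1$:
$$1+q\le1+q^2,\qquad \tfrac52+2p+\tfrac52q\le4+2p^2+2q^2,\qquad 1+p+q\le4 .$$
By (2), this proves (6).

*Sites 1 and 2.* Put $r=\xi_1/\xi_2$, $q=\xi_3/\xi_2=1+2r$ and $R_n=\sqrt{1+\xi_n^2}$. Let $G_1$ be the largest number in $[rG_2,G_2]$ for which (6) holds at site 1. It does hold at $rG_2$, where $\Delta G_1=0$. If $G_1=G_2$, then $-\Delta G_2\le0$ and we are done. Otherwise (6) is an equality at site 1, so
$$-\xi_1\Delta G_1\ge r^2\xi_2\,\underline m(G_2)G_2 .$$
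On the other hand, using $c_2(\xi_3^2-\xi_2^2)=\mu$ and $q\le2(1+r^2)$,
$$-\xi_1\Delta G_1-\xi_2\Delta G_2=c_2(\xi_3G_2-\xi_2G_3)=\frac{\mu\xi_3G_2}{R_3(R_2+R_3)}\le\frac{\mu q\xi_2G_2}{2+2q\xi_2^2}\le(1+r^2)\xi_2\,\underline m(G_2)G_2 .$$
Subtraction gives (6) at site 2.

Monotone iteration on $n\ge1$, between the subsolution $AG$ and the supersolution $\phi_\infty$, now yields an odd solution. It satisfies (5) when $\mu\le1$. The flux $c_n(\phi_{n+1}-\phi_n)$ is nonincreasing, and it tends to zero because $\phi$ is bounded. This gives (3), strict monotonicity and $\phi_n\to\phi_\infty$. Convergence is exponential since $h'(\phi_\infty)<0$. Formula (4) follows from (3) at $n=0,1$ and from (1) at $n=1$.

Suppose that $\tilde\phi$ is another dark soliton and $t=\sup\phi_n/\tilde\phi_n>1$. At a site $n\ge1$ where $t$ is attained,
$$0\le\Delta(t\tilde\phi-\phi)_n=\phi_n\big(f(\tilde\phi_n)-f(\phi_n)\big)<0 .$$
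Exchanging $\phi$ and $\tilde\phi$ proves uniqueness. Analyticity follows from the implicit function theorem in the odd sector, where $L_+>0$. ∎

### 3.3 Decaying solutions of the linearized problem

Until Section 4.4, $\phi$ is the dark soliton. Consider the system
$$L_+u=-\Omega w,\qquad L_-w=-u. \tag{7}$$

**Lemma 3.** *For $\Omega\in\Sigma$, the decaying solutions of (7) on the sites $n\ge2$ form a one-dimensional space. It is spanned by an exponentially decaying solution, continuous in the parameters, with $u_n,w_n>0$ for all $n\ge1$. The ratio $u_n/w_n$ is a weighted mean of the numbers $V_j+\Omega w_j/u_j$ with $j>n$.*

*Proof.* Write $\Omega=\epsilon(\epsilon+V_\infty)$ with $\epsilon\ge0$. At infinity the system splits into $\Delta y=(\epsilon+V_\infty)y$, along the positive vector $(\epsilon+V_\infty,1)$, and $\Delta y=-\epsilon y$. The first equation has a positive decaying Floquet solution. The second has multipliers on the unit circle.

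The limiting transfer matrix $M$ over one cell therefore has a simple eigenvalue $\rho\in(0,1)$, with eigenvector $e$ and projection $P$, and $\|M^{-k}(1-P)\|=O(k)$. The full system reads $Z_{j+1}=(M+B_j)Z_j$ with exponentially small $B_j$.

For large $N$, the equation
$$Z_j=\rho^je-\sum_{i\ge j}M^{j-i-1}B_iZ_i$$
is a contraction in the norm $\sup_{j\ge N}\rho^{-j}|Z_j|$, locally uniformly in the parameters. Its solution is positive for large $j$. Conversely, every decaying solution satisfies
$$Z_j=M^{j-N}PZ_N+\sum_{N\le i<j}M^{j-i-1}PB_iZ_i-\sum_{i\ge j}M^{j-i-1}(1-P)B_iZ_i .$$
This is a contraction in the supremum norm, so $PZ_N$ determines the solution.

Summing (7) against $\phi$ gives, for $n\ge1$,
$$c_n(u_n\phi_{n+1}-u_{n+1}\phi_n)=\sum_{j>n}(V_ju_j+\Omega w_j)\phi_j,\qquad c_n(w_n\phi_{n+1}-w_{n+1}\phi_n)=\sum_{j>n}u_j\phi_j. \tag{8}$$
Hence positivity propagates inward to $n=1$. Dividing (8) by $c_n\phi_n\phi_{n+1}$ and summing once more proves the last assertion. ∎

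Let $(U,W)$ be this solution for $\Omega=0$, normalized by $U_1=1$ and extended evenly. Then
$$L_+U=-b\,e_1,\qquad b=m_1-V_1-C_2+C_2U_2. \tag{9}$$
The number $b$ will decide the type of instability. For even $y=y_1U+y'$,
$$[y,y]=-b|y_1|^2+[y',y'].$$
On sequences vanishing at site 1 the even and odd forms agree, so there $L_-\ge0$ and $L_+>0$. Consequently $b$ is analytic in the parameters, and $L_+$ is positive if $b<0$, nonnegative with kernel $U$ if $b=0$, and invertible with one negative direction if $b>0$.

If $h'(\phi_1)\le0$, then $h'(\phi_n)<0$ for all $n\ge2$, and $L_+>0$. Hence
$$b\ge0\quad\Longrightarrow\quad V_1<m_1\ \text{ and }\ f_1<1. \tag{10}$$

Let $\chi$ be the even solution of $L_-\chi=0$ with $\chi_1=1$. It satisfies $c_n(\chi_n\phi_{n+1}-\chi_{n+1}\phi_n)=2C_1\phi_1$. Thus $\chi/\phi$ decreases linearly to $-\infty$, and $\chi$ changes sign once. Also, $\chi$ decreases while it is positive, so $\chi\le1$. Define
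$$\Gamma=\langle U,\chi\rangle .$$

**Lemma 4.** *We have $\Gamma>0$ in each of the following cases:*

1. *$\mu\le1$;*
2. *$\mu>1$, $b\ge0$, $m_1\le2(\sqrt2-1)$ and $m_2\le\sqrt2-1$.*

*Proof.* Since $1-\chi$ vanishes at site 1, (9) gives $\langle U,L_+(1-\chi)\rangle=0$. Here $L_+(1-\chi)=V(1-\chi)-m$. So for every real $t$,
$$t\Gamma=\sum_{n\ge1}U_n\big\{t-m_n-(t-V_n)(1-\chi_n)\big\}. \tag{11}$$

*Case 1.* Here $\sigma\le1$. At a given site put $s=\phi_n^2/\sigma$, so that
$$m=\frac{\mu(1-s)}{1+\sigma s},\qquad V\ge\eta:=\frac{2\mu s}{1+\sigma s}.$$
Both $1-\chi$ and $2\xi^2$ are even, and $\Delta(1-\chi)=m\chi\le\mu=\Delta(2\xi^2)$. Hence $1-\chi\le2\xi^2$. By (5), and trivially at site 1,
$$0\le1-\chi\le\frac{2s}{1-s}=\frac\eta m .$$
Take $t=4\mu/(3+\sigma)$. The brace in (11) is at least $t-m-(t-\eta)(1-\chi)$, which is affine in $1-\chi$. At the left endpoint it equals $t-m>0$. At the right endpoint it equals
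$$\frac{(m-\eta)(t-m-\eta)}m=\frac{\mu(1-\sigma)(1-3s)^2}{(3+\sigma)(1+\sigma s)(1-s)}\ge0 .$$
For large $n$ the right endpoint is not reached, because $\eta/m$ grows exponentially. Hence $\Gamma>0$.

*Case 2.* Put $\delta=\sqrt{1-m_1}\ge\sqrt2-1$, so that $m_1\le2\delta$ and $m_2\le\delta$. Since $V=1-(1-f)^2$, (10) gives $f_1<1-\delta$. Therefore, for $n\ge2$,
$$1-\delta<\mu-m_2\le f_n<\mu=f_1+m_1<1+\delta ,$$
and so $V_n\ge m_1$. With $t=m_1$, each brace in (11) is at least $m_1-m_n$, which is positive for $n\ge2$. ∎

## 4. Stability Results

### 4.1 Classification of dark solitons

We use the hypothesis

**(H)** $\mu\le1$, or $C_1\le\sqrt2-1$, or the couplings are the experimental ones.

**Theorem 1.** *Under (H), the dark soliton has no eigenvalue in $\Sigma\setminus\{0\}$. Moreover:*

*(a) If $b<0$, there is exactly one unstable eigenvalue $\Omega$, and it is negative.*

*(b) If $b=0$, the soliton is stable. At fixed couplings this happens only for isolated values of $\beta$.*

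*(c) If $b>0$, there is no exponential instability. Either there is exactly one quartet of complex eigenfrequencies, or the soliton is stable and has an eigenvalue $\Omega_*>0$ outside $\Sigma$ whose even eigenvector satisfies $[u,u]\le0$.*

*Proof.* **Step 1: if $b\ge0$, then $\Gamma>0$.** For $\mu\le1$ this is Lemma 4. For $C_1\le\sqrt2-1$, (4) gives $m_1<2C_1$ and $m_2<C_1$, so Lemma 4 applies again.

At the experimental couplings, (4) gives $m_2<0.14$ and $\phi_1/\phi_2=0.14/(1-m_1)$. We also have $f_1\ge(\phi_1/\phi_2)^2f_2$ and $f_2>f_1+m_1-0.14$. Together these yield
$$f_1>\frac{0.0196\,(m_1-0.14)}{(1-m_1)^2-0.0196}. \tag{12}$$
The right side increases with $m_1\in[0.14,0.86)$. If $m_1\ge0.8$, then $0.634<f_1<1$, so $V_1>0.86>m_1$, contradicting (10). Hence $m_1<0.8$, and Lemma 4 applies.

**Step 2: embedded eigenvalues.** Let $\Omega\in\Sigma\setminus\{0\}$ have an even or odd eigenvector $u$, and put $w=-L_+u/\Omega$. By Lemma 3 we may take $u,w>0$ on $n\ge1$. If $u$ is odd, then $0=\langle L_-w,\phi\rangle=-\langle u,\phi\rangle<0$, which is absurd.

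If $u$ is even, then $[u,u]=-\Omega\langle w,u\rangle<0$, so $b>0$ and $\Gamma>0$. The ratio $u/U$ decreases, because
$$c_n(u_nU_{n+1}-u_{n+1}U_n)=\Omega\sum_{j>n}w_jU_j>0 .$$
Let $t>0$ be its value at the first site where $\chi\le0$. Then $(u_n-tU_n)\chi_n\ge0$ for every $n$, so $\langle u,\chi\rangle\ge t\Gamma>0$. This contradicts $\langle u,\chi\rangle=-\langle L_-w,\chi\rangle=0$.

**Step 3: no negative eigenvalue when $b\ge0$.** We work in the even sector. Pairing with $\chi$ shows that $L_-W=-U+\Gamma e_1$. Also $L_-|\phi|=-2C_1\phi_1e_1$. Hence
$$Y=W+\frac{\Gamma}{2C_1\phi_1}|\phi|$$
is positive and satisfies $L_-Y=-U$.

Take a real $v\in\ell^2$ with $v\perp U$, and put $t=v_1/Y_1$. The form of $L_-$ is nonnegative on $v-tY$, which vanishes at site 1; the constant tail of $Y$ is removed by a slow cutoff. Expanding the form gives
$$\langle L_-v,v\rangle\ge t^2\langle U,Y\rangle\ge0\qquad(v\perp U). \tag{13}$$

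Suppose that $L_-L_+u=-\lambda^2u$ with $\lambda>0$, and put $v=L_+u\ne0$. If $b=0$, then $v\perp U$ and $\langle L_-v,v\rangle=-\lambda^2[u,u]<0$, contradicting (13).

If $b>0$, then $v$ is a null vector of $K=L_-+\lambda^2L_+^{-1}$. Every nonzero $x\perp U$ has the form $L_+y$ with $y_1=0$, so $\langle L_+^{-1}x,x\rangle>0$. By (13), $K$ is positive on $U^\perp$. But $K$ is negative on the ground state of $L_+$, since $L_-\le L_+$. That state and $v$ span a plane on which $K\le0$. This plane meets $U^\perp$ nontrivially, a contradiction.

**Step 4: the three cases.** Part (a) follows from $L_+>0$. If $b=0$, a nonreal eigenvalue would require $[u,u]=0$ and hence $L_+u=0$. So the soliton is stable.

If $b>0$, we use Pontryagin's theorem [11, Theorem 1]: a bounded operator that is self-adjoint in a Pontryagin space with one negative square has an eigenvector with $[u,u]\le0$. Eigenvectors of nonreal eigenvalues are neutral, and there is no nonpositive plane. So if this eigenvalue is nonreal, it and its conjugate are the only nonreal ones. If it is real, there are none. In that case it is not negative by Step 3, and not in $\Sigma\setminus\{0\}$ by Step 2. It is not zero because $L_\pm$ are injective on $\ell^2$. This proves (c).

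Finally, the zeros of the analytic function $b(\mu)$ are isolated unless $b\equiv0$. In that case (10) gives $\phi_1<1$ for all $\mu$. As $\mu\to2$, the subsolution and the decreasing flux then give $k_1\le\phi_n\le k_2n$ for $n\ge2$, with fixed $k_1,k_2>0$. Since $h(x)\to2x/(1+x^2)$, Fatou's lemma makes the sum in (3) diverge. At $n=0$ this contradicts $2C_1\phi_1<2C_1$. ∎

The stable alternative in (c) does occur. Fix $\mu<2C_1$ and let $C_2\to0$. By (4), $\phi_1\to0$ and $m_2\to0$. The limiting even problem has the simple isolated eigenvalue $\mu^2$, with $[e_1,e_1]=-\mu$. This eigenvalue persists in the gap between the two bands, and Lemma 1 applies.

### 4.2 Sharpness: bound states in the continuum

**Theorem 2.** *Fix $\theta\in(0,1)$. For every sufficiently small $C_2>0$ there are $C_1$ and $\mu$ for which the dark soliton is stable and has the embedded eigenvalue $\theta\Omega_1$, with an exponentially localized eigenvector satisfying $[u,u]<0$. They can be chosen so that*
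$$(C_1,\mu)\to(\sqrt2-1,\sqrt2)\qquad\text{as }C_2\to0 .$$
*Hence the constant $\sqrt2-1$ in (H) cannot be increased.*

*Proof.* Take the solution of Lemma 3 with $\Omega=\theta\Omega_1$. Its even extension satisfies (7) at site 1 exactly when
$$F_1=m_1-V_1-C_2\Big(1-\frac{u_2}{u_1}\Big)-\Omega\frac{w_1}{u_1}\quad\text{and}\quad F_2=m_1-C_2\Big(1-\frac{w_2}{w_1}\Big)-\frac{u_1}{w_1}$$
both vanish. These are continuous functions of $(C_1,\mu)$. We compute their uniform limits as $C_2\to0$ on a small closed disc about $(\sqrt2-1,\sqrt2)$.

By (4), $f_1>\mu-2C_1>0$, so $\phi_2/\phi_1$ stays bounded. Then (4) gives $m_1\to2C_1$ and $m_2\to0$. Thus $V_j\to V_\infty$ uniformly for $j\ge2$. By (8), the ratios $u_2/u_1$ and $w_2/w_1$ lie in $(0,\phi_2/\phi_1)$.

Applying the weighted-mean property of Lemma 3 twice gives
$$\inf_{j\ge2}V_j\le\frac{u_n}{w_n}\le\sup_{j\ge2}V_j+\frac{\Omega}{\inf_{j\ge2}V_j}\qquad(n\ge1).$$
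Since $\Omega\to0$, we get $u_1/w_1\to V_\infty$. With $\mathcal V(t)=t(2-t)$, it follows that
$$(F_1,F_2)\to\big(2C_1-\mathcal V(\mu-2C_1),\ \ 2C_1-\mathcal V(\mu)\big).$$

The limit vanishes at $(\sqrt2-1,\sqrt2)$. Its Jacobian determinant there, with respect to $(2C_1,\mu)$, is $8-4\sqrt2\ne0$. By invariance of the Brouwer degree, $(F_1,F_2)$ has a zero in any small disc about this point once $C_2$ is small enough. At that zero $[u,u]=-\Omega\langle w,u\rangle<0$, and Lemma 1 gives stability. ∎

The limiting equations imply $V_1=V_\infty$. The notch and the background then mix amplitude and phase perturbations equally, so the mode does not radiate. This is possible only because saturation makes $V$ a non-monotone function of the intensity.

### 4.3 Explicit instability regions and the experimental array

**Theorem 3.** *Assume (H) and $b\ne0$. The dark soliton is unstable in each of these cases:*

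*(i) $(9\mu/8)^2\le\Omega_1$;*

*(ii) $C_1\le C_2$;*

*(iii) the couplings are the experimental ones.*

*In particular, at the experimental couplings it is unstable throughout its existence range $-0.57<\beta<1.43$, except at isolated values of $\beta$.*

*Proof.* Suppose that it is stable. By Theorem 1, $b>0$, and there is an eigenvalue $\Omega_*=\omega^2>\Omega_1$ with a real eigenvector satisfying $[u,u]\le0$. We show that $\Omega_*\le\Omega_1$.

Put $v=L_+u/\omega$, $p=u+v$ and $q=u-v$. Then $\|p\|\le\|q\|$ and
$$\omega q=-L_-q-\tfrac12V(p+q).$$
Pair this with $q$, and use $L_-\ge-m$ and $2V|pq|\le\tau p^2+V^2q^2/\tau$. For every $\tau>0$ we obtain
$$\omega\le\sup_n\Big\{m_n+\frac{(V_n-\tau)^2}{4\tau}\Big\}. \tag{14}$$

(i) The points $(m_n,V_n)$ lie in the triangle with vertices $(0,0)$, $(\mu,0)$ and $(0,2\mu)$. With $\tau=\mu/2$, convexity gives $\omega\le9\mu/8$.

(ii) With $\tau=V_+/2$, (14) gives $\omega\le2C_1+V_+/8$. By (10), $f_1<V_1<m_1$, so $\mu<2m_1$ and $V_+\le2\mu<8C_1$. Also $V_+\le2V_\infty$. Indeed, $V_+=V_\infty$ if $\mu\le1$, while for $\mu>1$ the proof of Lemma 4 gives $V_\infty\ge m_1>1/2$. Hence
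$$\omega^2\le4C_1^2+\tfrac54C_1V_\infty<\Omega_1 .$$

(iii) Case (i) covers $\mu\le0.47$, so let $\mu>0.47$. We know that $V_1<m_1<0.8$ and $f_1<1$, whence $\mu<1.353$. For $n\ge2$ it follows that $0.33<f_n<1.353$ and $V_n>0.55>m_n$. Thus $\Delta U_n>0$ for $n\ge2$, and $U$ decreases. Put
$$\alpha=m_1-C_2,\qquad k=C_2+V_2-m_2\in[0.55,1.14].$$
The equation for $U$ at site 2 gives $U_2\le C_2/k$. By (9),
$$0<b\le m_1-V_1-0.104. \tag{15}$$

Next, $L_-L_+U=b(\alpha U+r)$, where $r=C_2e_2-\alpha(U-e_1)$ vanishes at site 1. A direct computation gives
$$[r,r]=C_2^2(C_1+k-2\alpha)+\alpha^2C_2U_2\le C_2^2\big(C_1+(k-\alpha)^2/k\big).$$
Normalize $u=U+y$ with $y_1=0$, so that $[y,y]\le b$. The identity $[L_-L_+u,U]=[u,L_-L_+U]$ becomes $\Omega_*=b\alpha-[y,r]$. By the Cauchy–Schwarz inequality,
$$\Omega_*\le b\alpha+0.14\sqrt{b\,\big(0.43+(k-\alpha)^2/k\big)}. \tag{16}$$

We now split the range of $m_1$. In each row below, (12) at the left endpoint bounds $f_1$, $V_1$ and $\mu=m_1+f_1$ from below. Then (15) and (16) bound $b$ and $\Omega_*$. The quotient $(k-\alpha)^2/k$ is largest at $k=1.14$ and the smallest $\alpha$. The last column uses $\Omega_1=0.28\,(0.28+\mu(2-\mu))$ and $0.47<\mu<1.353$.

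| $m_1$ | $V_1\ge$ | $b\le$ | $\Omega_*\le$ | $\Omega_1\ge$ |
|---|---|---|---|---|
| 0.104–0.50 | 0 | 0.396 | 0.256 | 0.279 |
| 0.50–0.60 | 0.060 | 0.436 | 0.292 | 0.296 |
| 0.60–0.65 | 0.124 | 0.422 | 0.299 | 0.323 |
| 0.65–0.70 | 0.184 | 0.412 | 0.311 | 0.323 |
| 0.70–0.75 | 0.287 | 0.359 | 0.291 | 0.323 |
| 0.75–0.80 | 0.479 | 0.217 | 0.197 | 0.323 |

Every row has $\Omega_*<\Omega_1$. ∎

In [1], the stable windows inside the oscillatory region were already attributed to finite size. Theorem 3 shows that the stable regime reported at low power does not survive on the infinite lattice either. By (i), this holds for every pair of couplings.

### 4.4 Bubbles

**Theorem 4.**

*(a) A bubble is exponentially unstable if $m_1-V_1\le2C_1$. In particular, this holds whenever $\beta\le C_1-C_2$.*

*(b) A bubble is stable if*
$$2C_1+3C_2+V_+<m_1<4C_1+\tfrac23C_2+V_--m_2. \tag{17}$$

*(c) At the experimental couplings, a stable bubble exists for every $\beta\in[1.32,1.35]$.*

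*Proof.* Formula (3) holds for a bubble when $n\ge1$, by the same argument as before. The equation at site 1 gives
$$h(|\phi_1|)=C_2(\phi_2+|\phi_1|)=\sum_{n\ge2}h(\phi_n)>h(\phi_2). \tag{18}$$
Since $|\phi_1|\le\phi_2$, the value $\phi_2$ lies beyond the maximum of $h$. Hence $V_n>m_n$ for $n\ge2$.

(a) For odd $y$,
$$[y,y]\ge(2C_1-m_1+V_1)|y_1|^2+C_2|y_2-y_1|^2+\sum_{n\ge2}(V_n-m_n)|y_n|^2 .$$
So $L_+>0$ in the odd sector, where $L_-$ has a negative direction.

(b) Put $\alpha=m_1-C_2$ in the even sector and $\alpha=m_1-C_2-2C_1$ in the odd sector. In both, $\alpha>2C_2+V_+$.

The operator $L_-$ is the sum of a part that is block diagonal over the cells and the hopping across the $C_2$ bonds, which has norm $C_2$. The central block equals $-\alpha$. The other blocks have eigenvalues in
$$[C_2-m_2,\,C_2]\cup[2C_1+C_2-m_2,\,2C_1+C_2].$$
The spectrum of $L_-$ therefore consists of its single negative eigenvalue $-\lambda\le-\alpha$ and of nonnegative points in
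$$[0,2C_2]\cup[2C_1-m_2,\,2C_1+2C_2].$$

Let $\psi$ be the negative eigenvector. Site 1 gives $\lambda=\alpha+C_2\psi_2/\psi_1$. Summing the other equations against $\psi$ gives
$$C_2\psi_1\psi_2\ge(C_2+\lambda-m_2)\psi_2^2\ge3C_2\psi_2^2 .$$
Hence $\lambda\le\alpha+C_2/3$. By (17), every nonnegative spectral point $\epsilon$ of $L_-$ now satisfies
$$\lambda>\epsilon+V_+\qquad\text{or}\qquad\lambda<\epsilon+V_-. \tag{19}$$

We conclude with an enclosure of Bauer–Fike type. Put $\bar V=(V_++V_-)/2$ and
$$\mathcal A_t=L_-\big(L_-+\bar V+t(V-\bar V)\big),\qquad0\le t\le1 .$$
For $\epsilon$ in the spectrum of $L_-$, let $D(\epsilon)$ be the closed disc whose diameter is $\{\epsilon(\epsilon+v):V_-\le v\le V_+\}$. If $\Omega$ lies in none of these discs, the spectral theorem gives
$$\|(\mathcal A_0-\Omega)^{-1}L_-(V-\bar V)\|<1 .$$
So the discs contain the spectrum of every $\mathcal A_t$.

We have $\lambda(\lambda-v)-\epsilon(\epsilon+v)=(\lambda+\epsilon)(\lambda-\epsilon-v)$. By (19), the disc $D(-\lambda)$ is disjoint from all the others, and it lies in the right half-plane. For each $t$ it therefore contains exactly one eigenvalue, which is simple and hence real.

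Let $u$ be the eigenvector. Then $(L_-+\bar V+t(V-\bar V))u$ is the adjoint eigenvector, so by simplicity its product with $u$ never vanishes. At $t=0$ this product is $(\bar V-\lambda)\|u\|^2<0$. Thus $[u,u]<0$ at $t=1$, and Lemma 1 applies in both sectors.

(c) Here $1.89\le\mu\le1.92$ and $\phi_\infty<4.9$. Also
$$h(x)=\frac{2x}{1+x^2}-\delta x,\qquad0.08\le\delta\le0.11 .$$
Prescribe $\phi_1=-a$ with $0\le a\le0.35$, and solve (1) on $n\ge2$. The constants $2$ and $\phi_\infty$ are a subsolution and a supersolution. Since $h'\le-\delta$ between them, the solution in this range is unique and continuous in $a$. It increases to $\phi_\infty$ and obeys (3) for $n\ge1$.

We claim that $2.9<\phi_2<3.8$. If $\phi_2\ge3.8$, then
$$0.532\le C_2(a+\phi_2)=h(\phi_2)+h(\phi_3)+C_2(\phi_4-\phi_3)\le2h(3.8)+0.154<0.531 .$$
If $\phi_2\le2.9$, then
$$C_1(\phi_3-\phi_2)=C_2(a+\phi_2)-h(\phi_2)<0.158 .$$
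This gives $\phi_3<3.27$ and $h(\phi_3)>0.199$, which contradicts (3) at $n=2$.

The function $h(a)-C_2(a+\phi_2)$ is negative at $a=0$. It is positive at $a=0.35$, because there $h(a)-C_2a>0.536$. A zero of this function solves (18) and yields a bubble, with $a>0.14\cdot2.9/1.78>0.228$.

The bounds on $a$ and $\phi_2$ give
$$1.671<m_1<1.822,\qquad m_2<0.133,\qquad0.153<V_-\le V_+<0.389 .$$
The left side of (17) is then below $1.669$, and the right side is above $1.833$. Part (b) completes the proof. ∎

## 5. Conclusions

In the binary saturable lattice, a negative-energy mode of the dark soliton cannot remain inside a band when $C_1\le\sqrt2-1$ or $\mu\le1$. Apart from isolated marginal points, stability in these ranges requires that mode to lie outside the bands. The coupling bound is optimal, since saturation creates stable solitons with embedded modes just above it. At the couplings of [1], bubbles have an interval of spectral stability and dark solitons have none.

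These results concern the infinite lattice and give no lower bound on growth rates. They are therefore compatible with the robust dark solitons observed over 20 mm in [1].

Several questions remain open. We have not counted the zeros of $b$ or located all embedded eigenvalues outside (H). The interval in Theorem 4(c) is sufficient for stability, and we do not claim that it is maximal. Nonlinear stability of the spectrally stable states is also not addressed.
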